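# Chebyshev moment matching with two dice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musco, Musco, Rosenblatt and Singh proved that two distributions on $[-1,1]$ whose first $k$ Chebyshev moments agree up to a weighted $\ell_2$ error $\Gamma$ are within Wasserstein distance $\Gamma+36/k$. We give a short, self-contained proof with a better constant. The idea is to truncate the sine series of the distribution function at a random degree, the sum of two fair dice. The truncation error is then at most four times the probability that the dice agree. The proof uses no Jackson theorem, no duality, no coefficient-decay lemma and no infinite series. In a supplement, a different law for the degree gives $\Gamma+\pi/(k+1)$, in which both constants are optimal.

## 1. The theorem and what was known

Let $p,q$ be probability measures on $[-1,1]$, and let $W_1(p,q)$ be the infimum of $\mathbb E|X-X'|$ over couplings of $X\sim p$ and $X'\sim q$. The Chebyshev polynomials are defined by $T_j(\cos\varphi)=\cos j\varphi$. Put $\Delta_j=\int T_j\,d(p-q)$. Throughout, $k\ge1$ is an integer and $\Gamma\ge 0$ satisfies

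$$\sum_{j=1}^k\frac{\Delta_j^2}{j^2}\le\Gamma^2. \tag{1}$$

The main theorem of Musco, Musco, Rosenblatt and Singh [1, Theorem 1] states that (1) implies

$$W_1(p,q)\le\Gamma+\frac ck .$$

They prove this with $c=36$ and conjecture that $c$ can be lowered to $2\pi$, "and possibly further". Their theorem also records that (1) holds if $|\Delta_j|\le\Gamma\sqrt{j/(1+\log k)}$ for all $j\le k$. That part is immediate from $\sum_{j\le k}1/j\le1+\log k$.

**Known proofs.** The proof in [1] uses Kantorovich–Rubinstein duality to pass to smooth Lipschitz test functions. It approximates these by a damped form of Jackson's theorem, quoted from [2, Appendix C]. It then proves a decay lemma for their Chebyshev coefficients. Later extensions [3, 4] also rest on Jackson-type theorems. Shah, Urschel and West [5] recently determined the leading error constant of Jackson's construction.

Inequalities of the same shape are known on the circle. See Borda [6, Theorem 1], and Kowalski and Untrau [7, Theorem 1.2(7)], who follow Bobkov and Ledoux [8]. Under $x=\cos\varphi$ they give the theorem with an absolute constant in front of $\Gamma$. This approach also combines duality, a smoothing kernel and a Fourier estimate for the test function. For the related $W_2$ distance to the semicircle law, Rahimi [9, §4] uses a coupling built from an extremal positive kernel.

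**What is new.** The main contribution is the proof in Section 2 of the following statement, which contains [1, Theorem 1] at full strength.

> **Theorem 1.** If (1) holds, then $W_1(p,q)\le\Gamma+\dfrac{8}{k+1}$.

Section 3 compares this proof with the earlier ones. Section 4, which is not needed for Theorem 1, settles the question about the constant.

> **Theorem 2.** If (1) holds, then $W_1(p,q)\le\Gamma+\dfrac{\pi}{k+1}$. Moreover, if $a,c$ are constants such that (1) always implies $W_1(p,q)\le a\Gamma+c/k$, then $a\ge1$ and $c\ge\pi$.

## 2. Proof of Theorem 1

Write $\|g\|=\int_{-1}^1|g(y)|\,dy$ and $\langle g\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}g(t)\,dt$. Let $I_x$ be the step function $I_x(y)=\mathbf 1[x>y]$, so that $\|I_x-I_{x'}\|=|x-x'|$. Let

$$H=\int I_x\,d(p-q)(x).$$

Generate $X\sim p$ and $X'\sim q$ by applying their quantile functions to the same uniform variable. The events $\{X>y\}$ and $\{X'>y\}$ are then nested, so $W_1(p,q)\le\mathbb E\|I_X-I_{X'}\|=\|H\|$.

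**Step 1: every truncation has norm at most $\Gamma$.** Recall the Dirichlet kernel

$$D_m(t)=1+2\sum_{j=1}^m\cos jt=\frac{\sin((m+\frac12)t)}{\sin(t/2)} .$$

For $x=\cos\varphi$ with $\varphi\in[0,\pi]$, define

$$I_{x,m}(y)=\big\langle I_{\cos(\varphi+t)}(y)\,D_m(t)\big\rangle,\qquad H_m=\int I_{x,m}\,d(p-q)(x).$$

For $\theta\in[0,\pi]$ this gives

$$I_{x,m}(\cos\theta)=\frac1{2\pi}\int_{-\theta-\varphi}^{\theta-\varphi}D_m(t)\,dt=\frac\theta\pi+\frac2\pi\sum_{j=1}^m T_j(x)\,\frac{\sin j\theta}{j}. \tag{2}$$

The term $\theta/\pi$ integrates to zero against $p-q$. The functions $\sin j\theta$ are orthonormal for the measure $\frac2\pi\,d\theta$ on $[0,\pi]$. So for $m\le k$, Cauchy–Schwarz gives

$$\|H_m\|=\frac2\pi\int_0^\pi\Big|\sum_{j=1}^m\frac{\Delta_j}{j}\sin j\theta\Big|\,\sin\theta\,d\theta\le\Big(\sum_{j=1}^m\frac{\Delta_j^2}{j^2}\Big)^{1/2}\le\Gamma. \tag{3}$$

Hence, for any random degree $m\in\{0,\dots,k\}$,

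$$W_1(p,q)\le\mathbb E\|H_m\|+\|H-\mathbb EH_m\|\le\Gamma+2\sup_x\|\mathbb EI_{x,m}-I_x\|. \tag{4}$$

**Step 2: roll two dice.** Let $m=A+B$, where $A,B$ are independent and uniform on $\{0,1,\dots,\lfloor k/2\rfloor\}$. Since $\langle D_m\rangle=1$ and $|\cos(\varphi+t)-\cos\varphi|\le2|\sin(t/2)|$,

$$
\begin{aligned}
\|\mathbb EI_{x,m}-I_x\|
&=\big\|\big\langle (I_{\cos(\varphi+t)}-I_{\cos\varphi})\,\mathbb ED_m(t)\big\rangle\big\|\\
&\le2\big\langle\,|\mathbb E\sin((m+\tfrac12)t)|\,\big\rangle
\;\le\;2\big\langle\,|\mathbb Ee^{imt}|\,\big\rangle .
\end{aligned}\tag{5}
$$

By independence, $|\mathbb Ee^{i(A+B)t}|=|\mathbb Ee^{iAt}|^2=\mathbb Ee^{i(A-B)t}$. Therefore

$$\big\langle\,|\mathbb Ee^{imt}|\,\big\rangle=\mathbb P(A=B)=\frac1{\lfloor k/2\rfloor+1}\le\frac2{k+1}. \tag{6}$$

Substituting (5) and (6) in (4) gives $W_1(p,q)\le\Gamma+8/(k+1)$. $\qquad\blacksquare$

## 3. Comparison and credit

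All sums in Section 2 are finite and all integrands are bounded. Every interchange is therefore justified, and $p,q$ may have atoms anywhere, including at $\pm1$.

| Ingredient of the proof in [1] | What replaces it |
|---|---|
| Kantorovich–Rubinstein duality and smoothing of test functions | The quantile coupling |
| The damped Jackson theorem, quoted from [2] | Displays (5) and (6) |
| The decay lemma, via termwise differentiation and polynomials of the second kind | Orthogonality in the finite sum (3) |
| The Chebyshev series of a generalized density, and shrinking the supports away from $\pm1$ | Not needed |

The second row is the main saving, and it also applies to the other approaches in Section 1. The difficulty in all of them is to get the error $O(1/k)$ without a logarithm. Earlier proofs do this by constructing and analysing a special kernel:

- Jackson's fourth-power kernel has to be normalized, and its first moment estimated [2].
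- The transform of a smooth bump function requires Fourier inversion and a decay estimate [6].
- An extremal positive kernel, of Fejér–Korovkin type, requires an eigenvector or Gauss quadrature computation [9].

Our $\mathbb ED_m$ is also a kernel, but it needs no separate analysis. Its normalization, its degree and the bound $\Gamma$ are inherited from the individual truncations, and we never need its sign or its coefficients. The transport cost $2|\sin(t/2)|$ cancels the denominator of $D_m$. The second die turns what remains into a square, whose integral is exact. With one die, the left side of (6) would be of order $(\log k)/k$.

Several ingredients are classical. Expanding a distribution function in a Fourier series is the starting point of Erdős–Turán inequalities; see [9, §5] for a recent use. Cancelling the denominator of $D_m$ against an increment is the device behind Dini's test and Chernoff's note [10]. Twice-averaged partial sums are known as repeated de la Vallée Poussin means, and their approximation properties have been studied [11, 12]. To my knowledge, the random-truncation argument (4)–(6) for moment matching is new.

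**Remark.** The two dice already give the constant $2\pi$ conjectured in [1]. Put $M=\lfloor k/2\rfloor+1$ and $w(t)=|\mathbb Ee^{iAt}|^2$. Since $A$ is symmetric about $(M-1)/2$,

$$\mathbb E\sin((m+\tfrac12)t)=w(t)\sin((M-\tfrac12)t).$$

The trigonometric polynomial $w$ has mean $1/M$ and degree $M-1<2M-1$, so $\langle w(t)\sin^2((M-\frac12)t)\rangle=1/(2M)$. By Cauchy–Schwarz, $\langle|\mathbb E\sin((m+\frac12)t)|\rangle\le1/(\sqrt2M)$. Using this in (5) replaces $8$ by $4\sqrt2<2\pi$.

## 4. Supplement: the optimal constants

To prove Theorem 2 we apply (4) with one loaded die. Its law comes from the multipliers of Favard [13] and Akhiezer–Krein [14]. The lemma below is their classical computation, which we prove for completeness. For $\Gamma=0$, Theorem 2 is known in dual form: the upper bound follows from [13, 14], and its asymptotic sharpness on an interval is due to Nikol'skii [15]. The point here is that errors in the moments add only $\Gamma$.

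Let $n=k+1$, $h=\pi/(2n)$ and $t_l=l\pi/n$. Summing a geometric series shows that

$$\sum_{l=0}^{2n-1}(-1)^lP(t+t_l)=0\quad\text{for every trigonometric polynomial $P$ of degree less than $n$.} \tag{7}$$

Let $R$ be the odd $2\pi$-periodic function with

$$R(t)=\pi-t-2h\sum_{j=1}^k\cot(jh)\sin jt\qquad(0<t<2\pi).$$

**Lemma.** $\langle|R|\rangle=h$.

*Proof.* For $h<t<2\pi-h$,

$$R(t+h)-R(t-h)=-2h\Big(1+2\sum_{j=1}^k\cos jh\,\cos jt\Big)=-h\big(D_k(t+h)+D_k(t-h)\big).$$

Since $D_k(t_l)=(-1)^{l+1}$ for $0<l<2n$, the function $R$ takes the same value at all $2k+1$ points $t_1,\dots,t_{2n-1}$. That value is $R(t_n)=R(\pi)=0$.

On $(0,2\pi)$, the derivative $R'$ is a nonzero trigonometric polynomial of degree $k$, so it has at most $2k$ zeros counted with multiplicity. By Rolle's theorem, the zeros $t_1,\dots,t_{2n-1}$ of $R$ are simple, and there are no others in $(0,2\pi)$. As $R(0+)>0$, the sign of $R$ on $(t_l,t_{l+1})$ is $(-1)^l$. By (7),

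$$\int_0^{2\pi}|R|=\int_0^{2h}\sum_{l=0}^{2n-1}(-1)^lR(t+t_l)\,dt=\int_0^{2h}\sum_{l=0}^{2n-1}(-1)^l(\pi-t-t_l)\,dt=2\pi h.\qquad\blacksquare$$

**The upper bound in Theorem 2.** The function $u\cot u$ decreases from $1$ to $0$ on $(0,\pi/2]$. So there is a random $m\in\{0,\dots,k\}$ with

$$\mathbb P(m\ge j)=jh\cot(jh)\qquad(1\le j\le k).$$

Let $x=\cos\varphi$ with $\varphi\in[0,\pi]$, and let $\theta\in(0,\pi)$ with $\theta\ne\varphi$. The values of the periodic extension of $\pi-t$ at $\theta+\varphi$ and $\theta-\varphi$ sum to $2\pi\,\mathbf 1[\varphi<\theta]-2\theta$. Together with (2), this gives

$$I_x(\cos\theta)-\mathbb EI_{x,m}(\cos\theta)=\frac{R(\theta+\varphi)+R(\theta-\varphi)}{2\pi}.$$

Since $|R|$ is even and $\sin\theta\le1$,

$$\|I_x-\mathbb EI_{x,m}\|\le\frac1{2\pi}\int_0^\pi\big(|R(\varphi+\theta)|+|R(\varphi-\theta)|\big)\,d\theta=\langle|R|\rangle=h.$$

Now (4) gives $W_1(p,q)\le\Gamma+2h=\Gamma+\pi/(k+1)$.

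**Necessity of $a\ge1$.** Let $p,q$ have densities $(1\pm x)/(\pi\sqrt{1-x^2})$. Then $\Delta_1=1$ and $\Delta_j=0$ for $j\ge2$, so (1) holds with $\Gamma=1$ for every $k$. The means differ by $1$, so $W_1(p,q)\ge1$. Letting $k\to\infty$ gives $a\ge1$.

**Necessity of $c\ge\pi$.** Fix an integer $r\ge1$ and let $N=k+1+2r$. For $0<l<N$ put

$$\theta_l=l\pi/N,\qquad x_l=\cos\theta_l,\qquad w_l=\sin^{2r}\theta_l.$$

For $0\le j\le k$, the trigonometric polynomial $\sin^{2r}\theta\,\cos j\theta$ is even, vanishes at $0$ and $\pi$, and has degree less than $N$. So (7), with $N$ in place of $n$, gives

$$\sum_{l=1}^{N-1}(-1)^lw_l\,T_j(x_l)=0\qquad(0\le j\le k).$$

Thus $\sum_{l\text{ even}}w_l\delta_{x_l}$ and $\sum_{l\text{ odd}}w_l\delta_{x_l}$ have equal mass, and their normalizations $p,q$ satisfy (1) with $\Gamma=0$.

By Taylor's theorem, $x_l$ is at distance at least $d_l=\frac\pi N\sin\theta_l-\frac{\pi^2}{2N^2}$ from every other node. The supports of $p$ and $q$ are disjoint, so every coupling costs at least the $p$-average of $d_l$, and also at least its $q$-average. Averaging these two bounds,

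$$W_1(p,q)\ge\frac\pi N\cdot\frac{\sum_l\sin^{2r+1}\theta_l}{\sum_l\sin^{2r}\theta_l}-\frac{\pi^2}{2N^2}.$$

Multiplying by $k$ and letting $k\to\infty$ gives

$$c\ \ge\ \pi\,\frac{\int_0^\pi\sin^{2r+1}\theta\,d\theta}{\int_0^\pi\sin^{2r}\theta\,d\theta}\ \ge\ \pi\,\frac{\int_0^\pi\sin^{2r+2}\theta\,d\theta}{\int_0^\pi\sin^{2r}\theta\,d\theta}\ =\ \pi\,\frac{2r+1}{2r+2}.$$

Since $r$ is arbitrary, $c\ge\pi$. This completes the proof of Theorem 2. $\qquad\blacksquare$
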